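\documentclass[10pt, conference, compsocconf]{IEEEtran}
\usepackage{amsmath,amssymb,cite}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\ket}[1]{|#1\rangle}
\newcommand{\bra}[1]{\langle #1|}
\newcommand{\proj}[1]{|#1\rangle\langle #1|}
\newcommand{\E}{\mathbb{E}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\Det}{\operatorname{Det}}

\begin{document}

\title{Optimal Rates for Dynamic Learning of\\ Pairwise and Three-way Entanglement}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Behrman and Steck trained a three-qubit system to indicate its own pairwise and three-way entanglement, and tested it numerically. Here the measurement parameters are learned from copies of the input itself, with error guarantees for every pure or mixed state of $n$ qubits. Single-qubit measurements give all squared concurrences to error $\epsilon$ from $O(\epsilon^{-2}\log n)$ copies. This is optimal even among joint measurements on all copies, while single-copy measurements fixed in advance require $\Theta(\epsilon^{-4}\log n)$. The concurrences themselves cost at most a further factor $\log(1/\epsilon)$. Three-way entanglement behaves differently: the three-tangle of three qubits takes $\Theta(\epsilon^{-2})$ copies if the qubits can be coupled, and $\Theta(\epsilon^{-4})$ if they cannot.
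\end{abstract}

\section{Introduction}

The entanglement of an unknown state is not an observable, so it must be inferred from measurements on many copies. The standard measures for qubits are the concurrence $C$ \cite{wootters} and the three-tangle $\tau$ \cite{ckw}. Multi-copy circuits read out related polynomial invariants \cite{carteret,wu}. Overlapping tomography \cite{cotler,garcia,hkp} gives all two- and three-qubit marginals of $n$ qubits to error $\eta$ from $O(\eta^{-2}\log n)$ copies. However, $C$ can then be wrong by order $\sqrt\eta$, so error $\epsilon$ costs $O(\epsilon^{-4}\log n)$ copies. Adaptive tomography in fidelity \cite{mahler,chlls} restores the rate $\epsilon^{-2}$, up to logarithms, for one pair. But overlapping pairs call for incompatible measurements, and serving them in turn costs a factor $n$. Dimension-free shadow tomography \cite{jhl,gpstw}, applied to blocks of copies, offers another route. It pays $\log^2 n$ and measures many copies jointly.

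Behrman and Steck \cite{bs} proposed to learn the measurement. They trained the Hamiltonian of three qubits so that four final correlations indicate the pairwise and three-way entanglement. Their pairwise targets, $0$, $0.44$ and $1$, agree with the values $0$, $4/9$ and $1$ of $C^2$ on their training states, and their three-way targets agree with $\tau$. The method was extended to more qubits \cite{bs2,thompson}, and other learned estimators followed \cite{koutny,kardashin}. The evidence for their accuracy is numerical.

Here we let the learning continue on the input itself, and determine how many copies are then needed. Table~\ref{tab} gives the results. For pairwise entanglement we improve the single-copy rate quadratically in $1/\epsilon$, keep the logarithmic dependence on $n$, and use no coupling between qubits. For $C^2$ the bound is optimal among all measurements. For three-way entanglement we prove that the optimal rate needs both learning and coupling.

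\begin{table*}[!t]
\caption{Copies needed to estimate all listed quantities to error $\epsilon$ with probability $1-\delta$, for an arbitrary $n$-qubit state. Here $\ell=\ln(n/\delta)$. The upper bounds in the first column come from overlapping tomography. The lower bound $\Omega(\ell/\epsilon^2)$ holds in every row, even for collective measurements. The last row refers to any family of triples that contains $\lfloor n/3\rfloor$ disjoint ones and uses each qubit a bounded number of times; this includes $n=3$.}
\label{tab}
\centering
\begin{tabular}{|l|c|c|c|}\hline
Quantity & Fixed, couplings allowed & Learned, no couplings & Learned, couplings allowed\\ \hline
$C_{ij}^2$, all pairs & $\Theta(\ell/\epsilon^4)$ & $\Theta(\ell/\epsilon^2)$ & $\Theta(\ell/\epsilon^2)$\\
$C_{ij}$, all pairs & $\Theta(\ell/\epsilon^4)$ & $O(\min\{n,\ln\frac1\epsilon\}\,\ell/\epsilon^2)$ & $O(\min\{n,\ln\frac1\epsilon\}\,\ell/\epsilon^2)$\\
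$\tau_{ijk}$ & $\Theta(\ell/\epsilon^4)$ & $\Theta(\ell/\epsilon^4)$ & $\Theta(\ell/\epsilon^2)$\\ \hline
\end{tabular}
\end{table*}

\section{Dynamic Learning for the $n$-qubit System}

The network of \cite{bs} evolves under
\begin{equation}
H=\sum_i (K_i\sigma_{xi}+E_i\sigma_{zi})+\sum_{i<j}\zeta_{ij}\sigma_{zi}\sigma_{zj}
\label{ham}
\end{equation}
and is read in the computational basis. With piecewise constant parameters, (\ref{ham}) generates every unitary up to a phase. With the couplings $\zeta$ off, it generates the products of single-qubit unitaries.

One setting of the parameters cannot serve all inputs. Each output in \cite{bs} has the form $(\tr\rho O)^2$ with $\tr O=0$. The local-unitary orbit of $\rho$ is connected, and $\tr\rho O$ averages to zero on it. Hence the output vanishes on some locally rotated Bell or GHZ state. (A phase dependence of this kind was noticed in \cite{phase}.) We therefore let the setting change from copy to copy.

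\subsection{Protocols}

A protocol receives $N$ copies of $\rho$. It \emph{estimates} a list of quantities if, for every $\rho$, all its outputs are within $\epsilon$ of the true values with probability at least $1-\delta$. Throughout, $\delta\le1/10$, $\epsilon$ is below an absolute constant, and $\ell=\ln(n/\delta)$. Implied constants are absolute unless stated otherwise.

A \emph{collective} protocol may apply any measurement to $\rho^{\otimes N}$. A \emph{single-copy} protocol measures the copies one at a time and keeps only classical records. We distinguish two kinds of single-copy protocol.
\begin{itemize}
\item A \emph{fixed} protocol chooses arbitrary $n$-qubit measurements, possibly at random, before seeing any data.
\item A \emph{local} protocol uses only single-qubit operations, including unsharp measurements, and classical feedback. Its measurement effects are therefore sums of products of positive single-qubit operators.
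\end{itemize}

\subsection{The learning rule}

For two qubits ($d=4$), let $\mathcal V$ be the set of unit \emph{product} vectors. For three qubits ($d=8$), let it be the set of \emph{all} unit vectors. In both cases the projectors onto $\mathcal V$ span the Hermitian matrices. Put $q_\rho(v)=\bra v\rho\ket v$ and
\[
D(\rho,\xi)=\max_{v\in\mathcal V}\Bigl|\sqrt{q_\rho(v)}-\sqrt{q_\xi(v)}\Bigr|\le\|\rho-\xi\|^{1/2}.
\]
Measuring every qubit along a random Pauli axis estimates all two- and three-qubit marginals to operator norm $\eta^2$ from $O(\ell/\eta^4)$ copies, by Hoeffding's inequality and a union bound \cite{cotler,hkp}. This gives $D\le\eta$. We call it \emph{Pauli sampling}; it is both fixed and local.

To do better, we choose measurements from the current estimate $\xi$. Given $\eta>0$, put $w(v)=\sqrt{q_\xi(v)}+3\eta$. Choose $v_1,\dots,v_{d^2}\in\mathcal V$ to maximize the volume spanned by the matrices $\proj{v_k}/w(v_k)$. This is a barycentric spanner in the sense of \cite{ak}. Let $\kappa=1/(20d^2)$.

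\begin{lemma}\label{step}
If $D(\rho,\xi)\le2\eta$, then $w(v)^2\ge q_\rho(v)+\eta^2$ on $\mathcal V$. Suppose also that numbers $\hat q_k$ satisfy
\begin{equation}
|\hat q_k-q_\rho(v_k)|\le\kappa\eta\,w(v_k)\quad(1\le k\le d^2).
\label{fit}
\end{equation}
Then every state $\xi'$ that satisfies (\ref{fit}) in place of $\rho$ has $D(\rho,\xi')\le\eta$.
\end{lemma}

\begin{IEEEproof}
We have $\sqrt{q_\rho}+\eta\le w\le\sqrt{q_\rho}+5\eta$, which gives the first claim. By Cramer's rule and maximality, each $\proj v/w(v)$ is a combination of the chosen matrices with coefficients in $[-1,1]$. Thus, at every $v$,
\[
|q_{\xi'}-q_\rho|\le2d^2\kappa\eta w\le\eta(\sqrt{q_\rho}+\eta)/2 .
\]
With $x=|\sqrt{q_{\xi'}}-\sqrt{q_\rho}|$, the left side is at least $x(\sqrt{q_\rho}+x)/2$. Hence $x\le\eta$.
\end{IEEEproof}

The rule starts from any $\xi$. In stage $s=1,\dots,S$ it takes $\eta=2^{-s}$, measures the $\hat q_k$ on fresh copies, and replaces $\xi$ by a state satisfying (\ref{fit}), if there is one. We allow stage $s$ to fail with probability $\delta_s=\delta2^{s-S-1}$.

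The \emph{direct learner} measures each projector $\proj{v_k}$ separately. The outcome has variance at most $w^2$, and $w\ge\eta$. So Bernstein's inequality gives (\ref{fit}) from $O(4^s\ln(1/\delta_s))$ copies. Summing over the stages, the direct learner reaches $D\le\eta$, for any $\eta\le1$, with
\begin{equation}
O(\eta^{-2}\ln(1/\delta))\ \text{copies}.
\label{direct}
\end{equation}

\subsection{Limits on learning}

All our lower bounds follow from one argument of Fano type.

\begin{lemma}\label{lower}
Let $k\in\{2,3\}$, and let $f$ be a function of $k$-qubit states that is invariant under local unitaries. Let $|f(\rho_0)-f(\rho_1)|>2\epsilon$. Consider protocols that estimate $f$ on each of $m=\lfloor n/k\rfloor\ge1$ disjoint blocks of $k$ qubits.

(a) Every protocol has $N\,S(\rho_1\|\rho_0)\ge\ell/4$, where $S(\cdot\|\cdot)$ is the relative entropy.

Suppose further that, for a unit vector $\phi$ and some $\lambda>0$,
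\begin{equation}
\rho_0\ge\lambda(I-\proj\phi),\quad \rho_1=(1-\gamma)\rho_0+\gamma\proj\phi .
\label{pert}
\end{equation}

(b) If $\phi$ is not a product vector, local protocols need $N=\Omega(\ell/\gamma^2)$.

(c) If two qubits of $\phi$ have nonzero Bloch vectors, fixed protocols need $N=\Omega(\ell/\gamma^2)$.

The last two constants depend only on $\lambda$ and $\phi$.
\end{lemma}

\begin{IEEEproof}
Put any leftover qubits in $\ket0$. Let $P_0$ be the law of the record for the input $\rho_0^{\otimes m}$, and $P_j$ its law when block $j$ is changed to $\rho_1$. Let $\mathcal E_j$ be the event that the outputs are correct for input $j$. These events are disjoint, so $\sum_{j\ge1}P_0(\mathcal E_j)\le\delta$, while $P_j(\mathcal E_j)\ge1-\delta$. Data processing and convexity give
\begin{equation}
\frac1m\sum_{j=1}^m S(P_j\|P_0)\ge(1-\delta)\ln\frac m\delta-\ln2\ge\frac\ell4 .
\label{fano}
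\end{equation}
The last step uses $m/\delta\ge10$ and $n\le5m$. Part (a) follows by data processing.

Now take a single-copy protocol and condition on its earlier records and random choices. The other blocks act as ancillas, so the next measurement is a measurement on block $j$. Refine it into effects $x_v\proj v$ with unit vectors $v$ and $\sum x_v=2^k$. Relative entropy is at most $\chi^2$-divergence, so this copy contributes to $S(P_j\|P_0)$ at most
\begin{equation}
\sum_v x_v\frac{(q_{\rho_1}(v)-q_{\rho_0}(v))^2}{q_{\rho_0}(v)}
\le\frac{\gamma^2}{\lambda}\sum_v\frac{x_v}{1-|\langle\phi|v\rangle|^2}.
\label{chi}
\end{equation}
For a local protocol the $v$ can be taken to be product vectors. In case (b) the last denominators are then bounded below. The chain rule and (\ref{fano}) prove (b).

For (c), rotate each qubit by an independent Haar unitary, the same in all copies. Inequality (\ref{fano}) holds for every choice of rotations. The effects on block $j$ do not depend on the rotation $U$ of that block.

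Let $\beta_1,\beta_2>0$ be the lengths of the two Bloch vectors. Let $\theta_i$ be the angle between the $i$th Bloch vector of $U\phi$ and a fixed axis containing that of $v$. Trace distance decreases under partial trace, so
\[
1-|\langle U\phi|v\rangle|^2\ge\max_{i=1,2}\tfrac14\beta_i^2\sin^2\theta_i
\ge\tfrac14\beta_1\beta_2\sin\theta_1\sin\theta_2 .
\]
The angles are independent and $\E(1/\sin\theta_i)=\pi/2$. Thus (\ref{chi}) has mean $O(\gamma^2)$, which proves (c).
\end{IEEEproof}

\section{Pairwise Entanglement}

For a pure state of two qubits, $C=2|\psi_{00}\psi_{11}-\psi_{01}\psi_{10}|$. For a mixed state, $C$ is the least average of this quantity over pure-state decompositions \cite{wootters}. Write $C_{ij}=C(\rho_{ij})$.

\begin{theorem}\label{pair}
Let $n\ge2$.

(a) A local protocol estimates all $C_{ij}^2$ from $O(\ell/\epsilon^2)$ copies. It measures each copy in a product of single-qubit bases.

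(b) A local protocol estimates all $C_{ij}$ from $O(\min\{n,\ln(1/\epsilon)\}\,\ell/\epsilon^2)$ copies.

(c) For either task, collective protocols need $\Omega(\ell/\epsilon^2)$ copies, and the best fixed protocol uses $\Theta(\ell/\epsilon^4)$.
\end{theorem}

\subsection{Product vectors suffice}

\begin{lemma}\label{conc}
For two-qubit states, $|C(\rho)-C(\xi)|\le20D(\rho,\xi)$.
\end{lemma}

\begin{IEEEproof}
We use the known optimal-witness description of $C$ (see \cite{eba,avron}) in the following form, which we verify:
\begin{equation}
C(\rho)=2\max\Bigl[|\bra{ab'}\rho\ket{a'b}|-\sqrt{q_\rho(ab)\,q_\rho(a'b')}\Bigr]_+ .
\label{xform}
\end{equation}
The maximum is over orthonormal bases $\{a,a'\}$ and $\{b,b'\}$, and $[x]_+=\max(x,0)$. The inequality $\ge$ holds for pure states by the triangle inequality. It extends to mixed states because the right side is convex.

For $\le$, continuity lets us assume that $\rho$ has full rank and $C(\rho)>0$. By \cite{vdd}, $\rho=(A\otimes B)\rho'(A\otimes B)^\dagger$, where $\det A=\det B=1$ and $\rho'$ is Bell diagonal. Moreover $C(\rho)=C(\rho')$, with $C$ extended homogeneously.

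Let $\Gamma$ denote partial transposition. Then $C(\rho')=-\bra{M'}\rho'^{\,\Gamma}\ket{M'}$, where $M'$ is $\sqrt2$ times a Bell vector. So $C(\rho)=-\bra M\rho^\Gamma\ket M$ with $M=[(A\otimes\bar B)^\dagger]^{-1}M'$. The Schmidt coefficients of $M$ have product one, so $M=s\,a\otimes\bar b+s^{-1}a'\otimes\bar b'$ for some bases. Hence
\[
-C(\rho)=s^2q_\rho(ab)+s^{-2}q_\rho(a'b')+2\,\mathrm{Re}\bra{ab'}\rho\ket{a'b},
\]
and the arithmetic-geometric mean inequality gives $\le$.

When $\rho$ is replaced by $\xi$, the square root in (\ref{xform}) moves by at most $2D$. The operator $\ket{a'b}\bra{ab'}$ is a combination of $16$ product projectors with coefficients of modulus $1/4$. Each of their probabilities moves by at most $2D$, so the matrix element moves by at most $8D$.
\end{IEEEproof}

\subsection{Squared concurrences}

Strongly entangled pairs need many dedicated copies. Monogamy limits how many such pairs can share a qubit: every $n$-qubit state satisfies $\sum_{j\ne i}C_{ij}^2\le1$ \cite{ckw,ov}.

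\begin{IEEEproof}[Proof of Theorem \ref{pair}(a)]
Run Pauli sampling with $\eta=\sqrt\epsilon/60$ and failure probability $\delta/2$. This takes $O(\ell/\epsilon^2)$ copies. By Lemma~\ref{conc} it gives numbers $c_{ij}$ with $|c_{ij}-C_{ij}|\le\sqrt\epsilon/3$.

If $c_{ij}\le2\sqrt\epsilon/3$, then $C_{ij}^2\le\epsilon$ and we output $0$. The remaining pairs have $c_{ij}/2\le C_{ij}\le3c_{ij}/2$. Summed over these pairs, $\sum_jc_{ij}^2\le4$ for every $i$.

Give each remaining pair its own direct learner, with $\eta=\epsilon/(80c_{ij})$ and failure probability $\delta/n^2$. It finds $C_{ij}$ to error $x=\epsilon/(4c_{ij})\le c_{ij}$. It therefore finds $C_{ij}^2$ to error $x(2C_{ij}+x)\le\epsilon$. By (\ref{direct}) it needs $N_{ij}=O(c_{ij}^2\ell/\epsilon^2)$ copies of $\rho_{ij}$.

On each new copy of $\rho$, serve a maximal set of disjoint unfinished pairs. The schedule depends only on the $c_{ij}$, so each learner sees independent copies of its marginal. While $(i,j)$ is unfinished, every copy serves a pair containing $i$ or $j$. Thus $(i,j)$ finishes within
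\[
\sum_kN_{ik}+\sum_kN_{jk}=O(\ell/\epsilon^2)
\]
copies. We stop at this budget in any case.
\end{IEEEproof}

\subsection{Concurrences}

For $C$ itself, weakly entangled pairs need full precision too, so copies must be shared between overlapping pairs. A \emph{test} $e=(i,j,a,b)$ is the projector $\proj a_i\otimes\proj b_j$, with probability $q_e(\rho)$. A \emph{family} contains at most one test for each pair of qubits. An output is \emph{unbiased} for $e$ if its mean is $q_e(\rho)$ for every input $\rho$.

We will measure a whole family on one copy, with variances nearly as small as if each test were measured alone. We first design the measurement for a known state $\xi$, and then remove this knowledge.

To \emph{read a qubit along} a unit vector $m$, take a Bloch frame whose $z$ axis points along $m$. Measure one of the three axes at random, with outcome $s=\pm1$. For a unit vector $a$ with Bloch vector $(a_x,a_y,a_z)$, let $Y(a)$ equal $\frac32a_xs$, $\frac32a_ys$ or $\frac32(1+a_zs)$, according to the axis. Then $|Y(a)|\le3$, and $Y(a)$ is unbiased for $\proj a$. Its second moment is the expectation of
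\begin{equation}
\tfrac32(I+a_z\sigma_z)\le6\proj a+9|\langle m|a\rangle|^2I .
\label{second}
\end{equation}
Indeed, with $f=|\langle m|a\rangle|^2$, the left side is at most $3\proj{m^\perp}+3fI$, and $\proj{m^\perp}\le2\proj a+2fI$. If $m$ is a top eigenvector of the qubit's state $\nu$, then for every $a$
\begin{equation}
\E Y(a)^2=3\bra a\nu\ket a,\qquad|\langle m|a\rangle|^2\le2\bra a\nu\ket a .
\label{top}
\end{equation}

\begin{lemma}\label{layer}
Let $\xi$ have full rank, and let $\mathcal A,\mathcal B$ be disjoint sets of qubits. Take a family of tests with $i\in\mathcal A$, $j\in\mathcal B$, and put $A_e=\bra a\xi_i\ket a$. There is a local measurement with unbiased outputs $Z_e$ such that
\[
|Z_e|\le18/A_e,\qquad\E_\xi Z_e^2\le252\,q_e(\xi)/A_e .
\]
\end{lemma}

\begin{IEEEproof}
For each $j\in\mathcal B$ separately, simulate the following experiment on $\xi$ classically. For every test $(i,j,a,b)$ at $j$, measure qubit $i$ in the basis $\{a,a^\perp\}$. Let $m_j$ be a top eigenvector of the resulting conditional state of $j$.

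Fix $e$. The simulated qubit $i$ gives $a$ with probability $A_e$. Given this outcome, $|\langle m_j|b\rangle|^2$ has mean at most $2q_e(\xi)/A_e$, by (\ref{top}). By Markov's inequality, the event
\begin{equation}
|\langle m_j|b\rangle|^2\le4q_e(\xi)/A_e
\label{good}
\end{equation}
has unconditional probability $\pi_e\ge A_e/2$.

On the real copy, read each $j\in\mathcal B$ along $m_j$. Then compute from $\xi$ the state of each $i\in\mathcal A$ conditional on the record from $\mathcal B$, and read $i$ along its top eigenvector. Put $Z_e=Y_i(a)Y_j(b)/\pi_e$ if (\ref{good}) holds, and $Z_e=0$ otherwise.

Each readout is unbiased whatever its direction, and the $m_j$ are drawn independently of the input. So $Z_e$ is unbiased. Also $|Z_e|\le9/\pi_e$. For input $\xi$, condition on directions satisfying (\ref{good}). Applying (\ref{top}) to $i$ and then (\ref{second}) to $j$ gives
\[
\E_\xi Y_i^2Y_j^2\le3\bigl(6q_e(\xi)+9|\langle m_j|b\rangle|^2A_e\bigr)\le126\,q_e(\xi).
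\]
Hence $\E_\xi Z_e^2\le126\,q_e(\xi)/\pi_e$.
\end{IEEEproof}

This bound is poor when $a$ is a rare outcome. Repeated filtering reduces the factor $1/A_e$ to a logarithm.

\begin{lemma}\label{filter}
There is an absolute constant $c_0$ with the following property. For every full-rank $\xi$, family of tests, and integer $L\ge1$, some local measurement has unbiased outputs $X_e$ with
\[
|X_e|\le c_0L,\qquad\E_\xi X_e^2\le c_0L\bigl(q_e(\xi)+(3/4)^L\bigr).
\]
\end{lemma}

\begin{IEEEproof}
Assign each qubit to $\mathcal A$ or $\mathcal B$ by a fair coin. Keep the tests with $i\in\mathcal A$ and $j\in\mathcal B$, multiply their outputs by $4$, and output $0$ for the rest. This costs a factor $4$ in both bounds. So we may assume that all tests run from $\mathcal A$ to $\mathcal B$.

\emph{The filter.} Initially all qubits of $\mathcal A$ are active. Let $h$ be the history of outcomes so far. Let $\xi_h$ be the state of the active qubits and $\mathcal B$ given $h$, computed from $\xi$.

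In one round, for each active $i$, take a top eigenvector $m$ of its marginal in $\xi_h$. Apply the measurement with Kraus operators
\[
F=(I-\tfrac12\proj m)^{1/2},\qquad\proj m/\sqrt2 .
\]
On the second outcome the qubit is discarded. Since $F$ is invertible, $\xi_h$ keeps full rank. For input $\xi$, an active qubit survives each round with conditional probability at most $3/4$. Write $G_{h,k}$ for the product of the Kraus operators applied to qubit $k$ along $h$.

\emph{The weights.} Fix $e=(i,j,a,b)$. From now on, $h$ ranges over histories in which $i$ is still active. Define $r_h>0$ and a unit vector $a_h$ by
\[
(G_{h,i}^\dagger)^{-1}a=\sqrt{r_h}\,a_h ,
\]
and let $A_h$ be the probability of $a_h$ in $\xi_h$. Let $h'$ extend $h$ by one round. Since $F^{-2}=I+\proj m$, (\ref{top}) gives $r_{h'}\le r_h(1+2A_h)$.

Put $R_\emptyset=1$ and $R_{h'}=R_h/(1+2A_h)$, so that $R_hr_h\le1$. Set $\omega_h=R_h-R_{h'}$ if $h$ has length $|h|<L$, and $\omega_h=R_h$ if $|h|=L$. These weights sum to one along every path of length $L$, and
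\begin{equation}
\omega_hr_h\le2A_h\ \ (|h|<L),\qquad\omega_hr_h\le1\ \ (|h|=L).
\label{weights}
\end{equation}

\emph{The measurement.} Choose the number of rounds uniformly from $\{0,\dots,L\}$, and run the filter. If $|h|<L$, apply Lemma~\ref{layer} to $\xi_h$ and all the surviving tests $(i,j,a_h,b)$, obtaining $Z_e$. If $|h|=L$, read all remaining qubits along $\ket0$ and put $Z_e=Y_i(a_h)Y_j(b)$. Output
\[
X_e=(L+1)\,\omega_hr_hZ_e ,
\]
or $0$ if $i$ was discarded. By (\ref{weights}), $|X_e|\le36(L+1)$.

\emph{The mean.} For any input $\rho$, define
\[
\mu_\rho(h)=\tr\rho\Bigl(\proj a_i\otimes\proj b_j\otimes\!\!\bigotimes_{k\in\mathcal A\setminus\{i\}}\!\!G_{h,k}^\dagger G_{h,k}\Bigr).
\]
Since $r_hG_{h,i}^\dagger\proj{a_h}G_{h,i}=\proj a$, this is $r_h$ times the joint probability of $h$ and of passing the test $(i,j,a_h,b)$. Hence $\E_\rho X_e=\sum_h\omega_h\mu_\rho(h)$.

Summing over the next outcomes of the qubits other than $i$ gives $\sum_{h'}\mu_\rho(h')=\mu_\rho(h)$. So $\mu_\rho$ defines a measure of total mass $q_e(\rho)$ on the paths of length $L$. The weights sum to one on each path, and therefore
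\begin{equation}
\E_\rho X_e=\sum_h\omega_h\mu_\rho(h)=q_e(\rho).
\label{mass}
\end{equation}

\emph{The second moment.} For input $\xi$, Lemma~\ref{layer}, (\ref{weights}) and (\ref{mass}) show that the histories with $|h|<L$ contribute at most
\[
252(L+1)\sum_{|h|<L}\omega_h\mu_\xi(h)\frac{\omega_hr_h}{A_h}\le504(L+1)q_e(\xi).
\]
Qubit $i$ survives $L$ rounds with probability at most $(3/4)^L$. So the histories of length $L$ contribute at most $81(L+1)(3/4)^L$.
\end{IEEEproof}

It remains to dispense with $\xi$. We use the minimax theorem, as is done for collective measurements in \cite{gpstw}, together with exponential weights \cite{fs}.

\begin{lemma}\label{learn}
Let $0<\eta\le1/2$. Suppose that for a family of tests we know numbers $w_e>0$ with $q_e(\rho)+\eta^2\le w_e^2$. A local protocol using $O(\ell\eta^{-2}\ln(1/\eta))$ copies finds every $q_e(\rho)$ to error $\kappa\eta w_e$, with probability at least $1-\delta$.
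\end{lemma}

\begin{IEEEproof}
Let $\mathcal K$ be the compact convex set of states that satisfy the given inequalities. Put $L=\lceil\log_{4/3}\eta^{-2}\rceil$ and $B=5c_0L$.

For $\xi\in\mathcal K$, apply Lemma~\ref{filter} to the full-rank state $(1-\eta^2)\xi+\eta^2I/2^n\ge\xi/2$. The resulting measurement satisfies
\[
\E_\xi X_e^2\le2c_0L(q_e(\xi)+2\eta^2)<Bw_e^2
\]
for all $e$. These strict inequalities persist near $\xi$, so finitely many such measurements serve all of $\mathcal K$.

Write $u_e=\eta X_e/(Bw_e)$, so that $|u_e|\le1$. For any weights $W_e>0$, the minimax theorem gives a random mixture of these measurements such that
\begin{equation}
\sum_eW_e\,\E_\xi u_e^2\le\frac{\eta^2}B\sum_eW_e\quad\text{for all }\xi\in\mathcal K .
\label{minimax}
\end{equation}
In particular, (\ref{minimax}) holds for the unknown input. The mixture is still local and unbiased.

On copy $t$, use this mixture with the observed weights $W_e=\exp\sum_{s<t}u_{e,s}^2$. Output the sample mean of $X_e$.

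Let $T=N\eta^2/B$. Since $e^x\le1+2x$ on $[0,1]$, (\ref{minimax}) shows that the expected final sum of the weights is at most $n^2e^{2T}$. So, except with probability $n^2e^{-T}$,
\begin{equation}
\sum_{s\le N}u_{e,s}^2\le3T\quad\text{for all }e .
\label{squares}
\end{equation}

Each $u_{e,s}$ has conditional mean $\bar u_e=\eta q_e(\rho)/(Bw_e)$. For $|x|\le1/2$ we have $e^{x-x^2}\le1+x$. Taking $\lambda=\pm\kappa/4$ and conditioning copy by copy gives
\[
\E\exp\Bigl(\lambda\sum_s(u_{e,s}-\bar u_e)-\lambda^2\sum_su_{e,s}^2\Bigr)\le1 .
\]
Except with probability $2n^2e^{-\lambda^2T}$, all these exponents are at most $\lambda^2T$. With (\ref{squares}) this gives $|\sum_s(u_{e,s}-\bar u_e)|\le\kappa T$, which is the required accuracy. It suffices to take $T$ a large constant multiple of $\ell$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{pair}(b)]
Run the rule of Section II on all pairs at once, until $\eta\le\epsilon/20$. In each stage every pair requests $16$ tests, and we split these into $16$ families. As long as earlier stages have succeeded, Lemma~\ref{step} supplies the hypothesis of Lemma~\ref{learn}, and Lemma~\ref{learn} supplies (\ref{fit}). The total cost is
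\[
O\Bigl(\ln\tfrac1\epsilon\sum_{s\le S}4^s\ln(16n/\delta_s)\Bigr)=O\bigl(\ell\epsilon^{-2}\ln\tfrac1\epsilon\bigr).
\]
Lemma~\ref{conc} then gives every $C_{ij}$ to error $\epsilon$. Alternatively, split the pairs into at most $n$ matchings and run direct learners in parallel on each. This costs $O(n\ell/\epsilon^2)$.
\end{IEEEproof}

\subsection{Optimality}

\begin{IEEEproof}[Proof of Theorem \ref{pair}(c)]
A mixture of two Bell states with weights $(1\pm c)/2$ has concurrence $c$. The choices $c=1/2$ and $c=1/2+3\epsilon$ have relative entropy $O(\epsilon^2)$. Both $C$ and $C^2$ differ by more than $2\epsilon$ between them, so Lemma~\ref{lower}(a) applies.

For fixed protocols, take $\phi=\ket{11}$, $\Psi=(\ket{01}+\ket{10})/\sqrt2$, and
\[
\rho_0=\tfrac12\proj\Psi+\tfrac16(I-\proj\phi).
\]
For small $\gamma$, Wootters' formula applied to (\ref{pert}) gives
\[
C(\rho_1)=\tfrac12(1-\gamma)-2\sqrt{\gamma(1-\gamma)/6}.
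\]
So $\gamma=\Theta(\epsilon^2)$ changes both $C$ and $C^2$ by more than $2\epsilon$. Lemma~\ref{lower}(c) gives $N=\Omega(\ell/\epsilon^4)$. Pauli sampling attains this, by Lemma~\ref{conc}.
\end{IEEEproof}

\section{Three-way Entanglement}

Pairwise entanglement can thus be learned with the couplings off. Is the same true of three-way entanglement?

The three-tangle of a unit vector is $4|\Det\psi|$, where $\Det$ is Cayley's quartic hyperdeterminant \cite{ckw}. For unnormalized vectors put $t(\psi)=4|\Det\psi|/\|\psi\|^2$, with $t(0)=0$. As in \cite{lohmayer}, $\tau(\rho)$ is the minimum of $\sum_kt(\psi_k)$ over decompositions $\rho=\sum_k\proj{\psi_k}$.

\begin{theorem}\label{three}
Let $n\ge3$, and consider estimating $\tau(\rho_{ijk})$ for all triples in a family $\mathcal T$.

(a) If each qubit lies in at most $\Delta$ triples, a single-copy protocol succeeds with $O(\Delta\ell/\epsilon^2)$ copies.

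(b) If $\mathcal T$ contains $\lfloor n/3\rfloor$ disjoint triples, collective protocols need $\Omega(\ell/\epsilon^2)$ copies. The best local protocol and the best fixed protocol each use $\Theta(\ell/\epsilon^4)$.
\end{theorem}

\begin{IEEEproof}[Proof of (a)]
Let $\rho=\sum_k\proj{\psi_k}$ be an optimal decomposition, padded with zeros to at least eight terms, and let $\xi$ be another three-qubit state. By Uhlmann's theorem \cite{uhlmann}, there is a decomposition $\xi=\sum_k\proj{\phi_k}$ with
\[
\sum_k\|\psi_k-\phi_k\|^2=2-2\tr|\sqrt\rho\sqrt\xi| .
\]
By \cite{fc}, the right side is the maximum of $\sum_v(\sqrt{q_\rho(v)}-\sqrt{q_\xi(v)})^2$ over orthonormal bases. It is therefore at most $8D(\rho,\xi)^2$.

The function $t$ is homogeneous of degree two and Lipschitz on the unit ball. So $|t(\psi)-t(\phi)|=O((\|\psi\|+\|\phi\|)\|\psi-\phi\|)$. The Cauchy--Schwarz inequality and symmetry give
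\begin{equation}
|\tau(\rho)-\tau(\xi)|=O(D(\rho,\xi)).
\label{taulip}
\end{equation}

Split $\mathcal T$ greedily into at most $3\Delta$ classes of disjoint triples. On each class, run direct learners in parallel, each with failure probability $\delta/n^3$. To measure $\proj v$, use (\ref{ham}) to rotate $v$ to $\ket{000}$. Now apply (\ref{direct}) and (\ref{taulip}).
\end{IEEEproof}

For part (b) we need a state whose tangle responds like $\sqrt\gamma$ to noise that product measurements can barely see. Let
\begin{align*}
\ket{GHZ}&=(\ket{000}+\ket{111})/\sqrt2,\\
\ket W&=(\ket{001}+\ket{010}+\ket{100})/\sqrt3,\\
\ket V&=(\ket{110}+\ket{101}+\ket{011})/\sqrt3 .
\end{align*}

\begin{lemma}\label{cusp}
There are a state $\rho_0$ and constants $\lambda,c>0$ such that $\rho_0\ge\lambda(I-\proj V)$ and, for all small $\gamma$,
\[
\tau\bigl((1-\gamma)\rho_0+\gamma\proj V\bigr)\le\tau(\rho_0)-c\sqrt\gamma .
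\]
\end{lemma}

\begin{IEEEproof}
Put $J(\psi)=\frac{d}{dz}\Det(\psi+zV)|_{z=0}$. Let $\mathcal N$ be the compact set of unit vectors with $J(\psi)\Det\psi=0$. We first find a state with an optimal decomposition that leaves $\mathcal N$.

If a vector has amplitude $s_k$ on every string of Hamming weight $k$, then
\[
\Det=s_0^2s_3^2-6s_0s_1s_2s_3+4s_0s_2^3+4s_1^3s_3-3s_1^2s_2^2 .
\]
For $\psi=x\ket{GHZ}+y\ket W$ this gives
\[
4\Det\psi=x^4+\frac{16}{3\sqrt6}\,xy^3,\qquad J(\psi)=-x^2y .
\]
If such a unit vector lies in $\mathcal N$, there are two cases. Either $y=0$ and $\tau=1$, or $\Det\psi=0$. In the second case $|x|^2\le(128/27)^{1/3}|y|^2$, so $|x|^2<0.627$. In both cases $\tau(\psi)\ge(|x|^2-0.627)/0.373$.

Let $\rho_*=\frac23\proj{GHZ}+\frac13\proj W$. Every ensemble for $\rho_*$ lies in the span of $GHZ$ and $W$, and has $\E|x|^2=2/3$. So every such ensemble within $\mathcal N$ has mean tangle above $0.106$.

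On the other hand, following \cite{lohmayer}, take the three vectors with $x=\sqrt{2/3}$ and $y=-e^{2\pi ik/3}/\sqrt3$. They average to $\rho_*$, and each has
\[
\tau=\frac49-\frac{16}{27\sqrt3}<0.103 .
\]

Put $\rho(s)=(1-s)\rho_*+s(I-\proj V)/7$. By convexity, $\tau(\rho(s))\le0.103+s$. Suppose that $\rho(s)$ had an optimal ensemble within $\mathcal N$ for a sequence $s\to0$. A weak limit of these probability measures would be an ensemble for $\rho_*$ within $\mathcal N$ with mean tangle at most $0.103$. This is impossible.

We can therefore fix $s>0$ such that an optimal ensemble for $\rho_0=\rho(s)$ contains a unit vector $\psi\notin\mathcal N$ with weight $p>0$. Take $\lambda=s/7$. Since $\rho_0V=0$, we have $\psi\perp V$.

Let $\mathcal G$ be the finite group generated by the qubit permutations and $\mathrm{diag}(1,e^{2\pi i/3})^{\otimes3}$. It preserves $\rho_0$ and $t$. It acts on $V$ by a character $\chi$, and only multiples of $V$ transform by $\chi$. Hence $\sum_{g\in\mathcal G}\overline{\chi(g)}\,g\psi=0$.

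Replace $\psi$ by $\psi+zV$ and average the whole decomposition over $\mathcal G$. The terms linear in $z$ or $\bar z$ cancel, and we obtain a decomposition of $\rho_0+p|z|^2\proj V$.

Both $\Det\psi$ and $J(\psi)$ are nonzero. So we can choose the phase of $z$ to make $zJ(\psi)/\Det\psi$ negative. For small $|z|$,
\[
t(\psi+zV)\le t(\psi)-2|J(\psi)|\,|z| .
\]
Take $p|z|^2=\gamma/(1-\gamma)$ and multiply all weights by $1-\gamma$. This proves the claim with $c=2|J(\psi)|\sqrt p$.
\end{IEEEproof}

\begin{IEEEproof}[Proof of Theorem \ref{three}(b)]
The vector $V$ is entangled, and its Bloch vectors have length $1/3$. Apply Lemma~\ref{lower}(b) and (c) to the state of Lemma~\ref{cusp}, with $\gamma=(3\epsilon/c)^2$. This gives $\Omega(\ell/\epsilon^4)$ for local and for fixed protocols. Pauli sampling attains the bound for all triples at once, by (\ref{taulip}).

For collective protocols, mix $(\ket{000}\pm\ket{111})/\sqrt2$ with weights $(1\pm r)/2$. On their span, $\tau(\psi)=4|\psi_{000}\psi_{111}|^2$, so Jensen's inequality gives $\tau\ge r^2$. Equality is attained by the two vectors $\cos\theta\ket{000}+\sin\theta\ket{111}$ with $0\le\theta\le\pi/2$ and $\sin2\theta=r$. Now use Lemma~\ref{lower}(a) with $r=1/2$ and $r=1/2+3\epsilon$.
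\end{IEEEproof}

\section{Conclusion}

For the three-qubit system of \cite{bs}, the three concurrences and the three-tangle of any state can be learned together from $\Theta(\epsilon^{-2}\ln(1/\delta))$ copies. For $n$ qubits, all squared concurrences take $\Theta(\epsilon^{-2}\ln(n/\delta))$ copies, and single-qubit measurements suffice. No single-copy network whose training ends before it sees the input can reach these rates. Couplings are unnecessary for the pairwise rate and necessary for the three-way rate.

The protocols assume ideal operations. Unlike the network of \cite{bs}, they keep estimates of small marginals; informationally complete data are unavoidable for universal detection by single-copy observables \cite{lu}. Theorems \ref{pair}(a) and \ref{three}(a) optimize only over matrices of size at most $8$. Theorem~\ref{pair}(b) computes with $n$-qubit states, and we do not claim that this computation is efficient. It remains open whether its extra logarithm can be removed, and what the best single-copy rate is for all $\binom n3$ three-tangles when couplings are allowed.

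\begin{thebibliography}{99}
\bibitem{wootters} W.K. Wootters, Phys. Rev. Lett. 80, 2245 (1998).
\bibitem{ckw} V. Coffman, J. Kundu, and W.K. Wootters, Phys. Rev. A 61, 052306 (2000).
\bibitem{carteret} H.A. Carteret, ``Exact interferometers for the concurrence and residual 3-tangle,'' quant-ph/0309212.
\bibitem{wu} Y.-X. Wu et al., ``Optimal finite-copy readout of three-qubit entanglement with state retention,'' arXiv:2611.08233.
\bibitem{cotler} J. Cotler and F. Wilczek, ``Quantum overlapping tomography,'' arXiv:1908.02754.
\bibitem{garcia} G. Garc\'ia-P\'erez et al., ``Pairwise tomography networks for many-body quantum systems,'' arXiv:1909.12814.
\bibitem{hkp} H.-Y. Huang, R. Kueng, and J. Preskill, Nature Phys. 16, 1050 (2020).
\bibitem{mahler} D.H. Mahler et al., Phys. Rev. Lett. 111, 183601 (2013).
\bibitem{chlls} S. Chen, B. Huang, J. Li, A. Liu, and M. Sellke, ``When does adaptivity help for quantum state learning?'' Proc. FOCS (2023).
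\bibitem{jhl} F.G. Jeronimo, Q. Huang, and L. Liu, ``Dimension-free polylogarithmic quantum shadow tomography,'' arXiv:2608.06345.
\bibitem{gpstw} S. Grewal, A. Pelecanos, J. Spilecki, E. Tang, and J. Wright, ``Pretty good shadow tomography,'' arXiv:2610.06781.
\bibitem{bs} E.C. Behrman and J.E. Steck, ``Dynamic learning of pairwise and three-way entanglement,'' arXiv:1106.4254.
\bibitem{bs2} E.C. Behrman and J.E. Steck, Quantum Inf. Comput. 13, 36 (2013).
\bibitem{thompson} N.L. Thompson, N.H. Nguyen, E.C. Behrman, and J.E. Steck, arXiv:1902.07754.
\bibitem{koutny} D. Koutn\'y et al., ``Deep learning of quantum entanglement from incomplete measurements,'' arXiv:2205.01462.
\bibitem{kardashin} A. Kardashin et al., ``Predicting properties of quantum systems by regression on a quantum computer,'' arXiv:2407.08847.
\bibitem{phase} E.C. Behrman et al., IEEE Trans. Neural Netw. Learn. Syst. 25, 1696 (2014).
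\bibitem{ak} B. Awerbuch and R. Kleinberg, ``Adaptive routing with end-to-end feedback: distributed learning and geometric approaches,'' Proc. STOC (2004).
\bibitem{eba} J. Eisert, F.G.S.L. Brand\~ao, and K.M.R. Audenaert, ``Quantitative entanglement witnesses,'' quant-ph/0607167.
\bibitem{avron} J.E. Avron and O. Kenneth, ``Entanglement and the geometry of two qubits,'' arXiv:0807.0212.
\bibitem{vdd} F. Verstraete, J. Dehaene, and B. De Moor, Phys. Rev. A 64, 010101(R) (2001).
\bibitem{ov} T.J. Osborne and F. Verstraete, Phys. Rev. Lett. 96, 220503 (2006).
\bibitem{fs} Y. Freund and R.E. Schapire, J. Comput. Syst. Sci. 55, 119 (1997).
\bibitem{lohmayer} R. Lohmayer, A. Osterloh, J. Siewert, and A. Uhlmann, Phys. Rev. Lett. 97, 260502 (2006).
\bibitem{uhlmann} A. Uhlmann, Rep. Math. Phys. 9, 273 (1976).
\bibitem{fc} C.A. Fuchs and C.M. Caves, Open Syst. Inf. Dyn. 3, 345 (1995).
\bibitem{lu} D. Lu et al., Phys. Rev. Lett. 116, 230501 (2016).
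\end{thebibliography}

\end{document}
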